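\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\area}{area}

\title{A Simple Linear-Time Algorithm for the\\ Largest-Area Triangle in a Terrain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cabello, Das, Das and Mukherjee showed that a triangle of largest area inside a terrain with $n$ vertices can be found in $O(n\log n)$ time. We give a short, self-contained proof of their theorem and improve the bound to $O(n)$, which answers their open question. The algorithm consists of two Graham scans, a merge, and two passes over the merged list. It needs no assumption of general position.
\end{abstract}

\section{Introduction}

Inclusion problems ask for the largest object of a given kind that fits in a polygon. Two classical examples are the largest convex subset~\cite{ChangYap} and the largest triangle~\cite{MS} of a simple polygon. The known exact algorithms for both have running times of high polynomial degree, which motivates the study of special classes of polygons.

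A \emph{terrain} is a simple polygon bounded from below by one segment, its \emph{base}, and from above by a chain whose vertices have strictly increasing $x$-coordinates. Das, Das and Mukherjee~\cite{DDM} found a largest-area triangle in a terrain with $n$ vertices in $O(n^2)$ time. Cabello, Das, Das and Mukherjee~\cite{CDDM} lowered this to $O(n\log n)$, noted that $\Omega(n)$ time is necessary, and asked whether linear time suffices. As far as we know, their algorithm has been neither improved nor simplified. Later work treats the perimeter and $k$-gons~\cite{Keikha}, and quadrilaterals~\cite{GA}.

Both earlier algorithms look for a triangle standing on the base. If its apex is not on the boundary of the terrain, its two other sides come from two families of $O(n)$ lines, read off from two shortest path trees~\cite{GHLST}. The difficulty is that $\Theta(n^2)$ pairs of these lines may form a triangle in the terrain. In~\cite{CDDM} the pairs are distributed over a hereditary segment tree~\cite{CEGS}, arranged into totally monotone matrices, and searched with the SMAWK algorithm~\cite{SMAWK}.

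We show that this search can be avoided, because only $O(n)$ pairs can be optimal. List the lines by the position where they leave the terrain, and label each with the height of the lower of its two defining vertices. The two sides of an optimal triangle of height $h$ have labels below $h/2$, while every line listed between them has a label of at least $h/2$. A sequence of numbers has only linearly many pairs like this, and a stack finds them all. The result is a deterministic $O(n)$-time algorithm.

This observation, Lemma~\ref{lem:between}, is the new ingredient. The reduction to triangles on the base, the two families of lines, and the subdivision of the boundary in Section~\ref{sec:boundary} are due to Das et al.~\cite{DDM}. Our proof of the reduction uses Blaschke's shaking operation; see~\cite{CCG}. Lemma~\ref{lem:half} is a form of the midpoint condition for extremal polygons, which appears in the balanced chords of Chang and Yap~\cite{ChangYap} and is used for quadrilaterals in terrains in~\cite{GA}. The stack procedure in Section~\ref{sec:interior} is the usual one for the all nearest smaller values problem~\cite{BSV}. Apart from the correctness of Graham's scan, everything we use is proved below.

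\section{Preliminaries}

Let $v_1,\dots,v_n$ be the vertices of the terrain $P$ from left to right, and let $x_i$ be the abscissa of $v_i$. The coordinates of a point $p$ are $x(p)$ and $y(p)$. A vertical shear and a translation, both of which preserve area, put the base on the $x$-axis. Then
\[
  P=\{(x,y)\mid x_1\le x\le x_n,\ 0\le y\le f(x)\},
\]
where $f$ is continuous, piecewise linear, zero at $x_1$ and $x_n$, and positive in between. We write $z(\xi)=(\xi,f(\xi))$. We work in the real RAM and assume that the real roots of a polynomial of constant degree can be found in constant time. Roots are needed only in Lemma~\ref{lem:boundary}, for a maximization that is also taken to cost constant time in~\cite{CDDM}.

We regard non-vertical lines as affine functions. A \emph{left line} is a line $\ell$ of positive slope with $\ell(x_1)\le 0$, and a \emph{right line} is a line $r$ of negative slope with $r(x_n)\le 0$. Their \emph{ends} are the following numbers in $[x_1,x_n]$:
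\[
  e(\ell)=\max\{x\mid \ell\le f\text{ on }[x_1,x]\},\qquad
  e(r)=\min\{x\mid r\le f\text{ on }[x,x_n]\}.
\]
The two lines define the \emph{grounded triangle}
\[
  \Delta(\ell,r)=\{(x,y)\mid 0\le y\le\min(\ell(x),r(x))\}
\]
with \emph{apex} $\ell\cap r$. It has area $0$ if the apex is not above the $x$-axis. We have
\begin{equation}\label{eq:inside}
  e(r)\le e(\ell)\quad\Longrightarrow\quad \Delta(\ell,r)\subseteq P,
\end{equation}
because at each $x\in[x_1,x_n]$ one of the two lines is then at most $f(x)$. Conversely, if $\Delta(\ell,r)\subseteq P$ has positive area and its apex has abscissa $\xi$, then $e(r)\le\xi\le e(\ell)$.

For $x_1\le\xi<x_n$, let $H(\xi)$ be the lower convex hull of the graph of $f$ over $[x_1,\xi]$. This is a convex chain from $v_1$ to $z(\xi)$. Every vertex of $P$ on it counts as a vertex of the chain, even if the chain is straight there. Since $v_1$ is its unique lowest point, the chain rises strictly. Each of its edges therefore spans a left line, whose end is at least $\xi$. Symmetrically, $H'(\xi)$ is the lower convex hull over $[\xi,x_n]$, traversed from $v_n$ to $z(\xi)$. Its edges span right lines with ends at most $\xi$.

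\section{Geometric observations}

A largest-area triangle in $P$ exists by compactness. We first move it onto the base.

\begin{lemma}\label{lem:grounded}
Some largest-area triangle in $P$ is grounded.
\end{lemma}
\begin{proof}
Take a largest-area triangle, let $a\le\xi\le b$ be the abscissae of its vertices, and let $g(x)\le f(x)$ be the length of its vertical slice at $x$. Slide each slice down to the base. The function $g$ is affine on $[a,\xi]$ and on $[\xi,b]$, and it vanishes at $a$ if $a<\xi$ and at $b$ if $\xi<b$. So we obtain the triangle with vertices $(a,0)$, $(b,0)$, $(\xi,g(\xi))$, which lies in $P$ and has the same area.

If $a=\xi$, then a sufficiently steep line of positive slope through $(\xi,g(\xi))$ is at most $f$ on $[x_1,\xi]$, and it gives a larger triangle in $P$. Hence $a<\xi$, and likewise $\xi<b$.
\end{proof}

We call a grounded triangle of largest area in $P$ \emph{optimal}. The sides of an optimal triangle can be read off from the hulls at half its height.

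\begin{lemma}\label{lem:half}
Let $T=\Delta(\ell,r)$ be optimal, with apex $(\xi,h)$. Then $\ell$ contains the edge $pq$ of $H(\xi)$ with $y(p)<h/2\le y(q)$, and $r$ contains the edge $p'q'$ of $H'(\xi)$ with $y(p')<h/2\le y(q')$.
\end{lemma}
\begin{proof}
Put $t=h/2$. The two edges exist because $0<t<f(\xi)$. A grounded triangle with base length $b$ and height $k>t$ has width $b(1-t/k)$ at height $t$, and
\[
  \frac{bk}{2}-2t\cdot b\Bigl(1-\frac tk\Bigr)=\frac{b\,(k-2t)^2}{2k}.
\]
So its area is at least $2t$ times that width, with equality exactly when $k=2t$.

Let $\lambda$ be the line through $pq$, and let $T'=\Delta(\lambda,r)$. As $e(r)\le\xi\le e(\lambda)$, we have $T'\subseteq P$. As $e(\ell)\ge\xi$, the chain $H(\xi)$ lies on or above $\ell$, so its point at height $t$ lies on or to the left of $\ell$. The widths $w$ of $T$ and $w'$ of $T'$ at height $t$ thus satisfy $w'\ge w>0$, and
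\[
  \area(T)\ \ge\ \area(T')\ \ge\ 2tw'\ \ge\ 2tw\ =\ \area(T).
\]
Equality holds throughout, so $w'=w$ and $T'$ has height $2t$. The lines $\lambda$ and $\ell$ then agree at height $t$, and also at height $2t$, where both meet $r$. Hence $\lambda=\ell$. The argument for $r$ is symmetric.
\end{proof}

\section{New algorithm}

We compute the lines spanned by the edges of the hulls, and use them to produce $O(n)$ triangles in $P$, one of which is optimal.

\subsection{Scanning the terrain}

Run Graham's scan~\cite{Graham,Andrew} from left to right, starting with $v_1$ on the stack and an empty list $L$. For $k=1,\dots,n-1$, step $k$ is as follows.

\begin{quote}
While the stack has a top vertex $q$ with a vertex $p$ directly under it, and $v_{k+1}$ is strictly below the line $pq$: pop $q$, and append the line $pq$ to $L$ with the \emph{label} $y(p)$. Then push $v_{k+1}$.
\end{quote}
At the start of step $k$ the stack holds the vertices of $H(x_k)$, so their heights increase from bottom to top. The last step pops every vertex except $v_1$. Thus $L$ gets one entry for each of $v_2,\dots,v_{n-1}$. Entries are kept distinct even if their lines coincide.

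\begin{lemma}\label{lem:scan}
The scan takes $O(n)$ time and has the following properties, where $x_1<\xi<x_n$.
\begin{itemize}
\item[(a)] It yields the ends of the entries of $L$, and these are non-decreasing along $L$.
\item[(b)] It yields the neighbour $p(\xi)$ of $z(\xi)$ on $H(\xi)$, as a step function of $\xi$ that changes only at the $x_i$ and at the ends of entries of $L$.
\item[(c)] Each edge $pq$ of $H(\xi)$ with $q\ne z(\xi)$ spans an entry $\ell$ of $L$ with label $y(p)$. Every entry that precedes $\ell$ and has its end to the right of $q$ has label at least $y(q)$.
\end{itemize}
\end{lemma}
\begin{proof}
Each vertex is pushed once and popped at most once, which gives the time bound.

(a) A line appended in step $k$ is at most $f$ on $[x_1,x_k]$ and exceeds $f$ at $x_{k+1}$. Its end therefore lies in $[x_k,x_{k+1})$, where the line meets the edge $v_kv_{k+1}$. By convexity of $H(x_k)$, each line appended in this step is on or above the next one for $x\ge x_k$, so it ends no later.

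(b) For $x_k<\xi\le x_{k+1}$, we obtain $H(\xi)$ by performing step $k$ with $z(\xi)$ in place of $v_{k+1}$. This performs exactly those pops of step $k$ whose lines have end less than $\xi$, and $p(\xi)$ is the top vertex after them.

(c) By the proof of (b), $p$ is directly under $q$ on the stack. Let $\ell$ be the entry appended when $q$ is popped. Consider an earlier entry with end greater than $x(q)$, appended in step $k$. Then $x(q)<x_{k+1}$, so at that moment $q$ has been pushed and has not yet been popped. The vertex being popped is thus above $q$ on the stack, and the vertex directly under it has height at least $y(q)$. This height is the label.
\end{proof}

The mirror scan, from right to left, gives a list $R$ of labelled right lines and the neighbour $p'(\xi)$ of $z(\xi)$ on $H'(\xi)$. We merge $L$ with the reverse of $R$ into one list $S$ sorted by end, keeping the order within each of the two lists. This takes $O(n)$ time.

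\subsection{Apex on the boundary}\label{sec:boundary}

\begin{lemma}\label{lem:boundary}
In $O(n)$ time we can list triangles in $P$ such that, if some optimal triangle has its apex on the boundary of $P$, then one of the listed triangles is optimal.
\end{lemma}
\begin{proof}
For $x_1<\xi<x_n$, let $T(\xi)$ be the grounded triangle defined by the last edges of $H(\xi)$ and $H'(\xi)$. It lies in $P$ by~\eqref{eq:inside}. An optimal triangle with apex $z(\xi)$ equals $T(\xi)$. Indeed, by Lemma~\ref{lem:half} the line of each of its two upper sides contains an edge of the corresponding hull, and since it also contains $z(\xi)$, it contains the last edge. With $p=p(\xi)$ and $p'=p'(\xi)$,
\[
  \area(T(\xi))=\frac{f(\xi)^2}{2}\left(\frac{\xi-x(p)}{f(\xi)-y(p)}+\frac{x(p')-\xi}{f(\xi)-y(p')}\right).
\]
Cut $(x_1,x_n)$ at the $x_i$ and at the ends of the entries of $S$, which are available in sorted order. On each of the $O(n)$ resulting open intervals, $f$ is affine and $p,p'$ are fixed, so the area is a rational function of $\xi$ of constant degree. List $T(\xi)$ for every cut point $\xi$ and for every zero $\xi$ of the derivative in an interval. If the derivative vanishes on a whole interval, take just one point of it. Whenever the area attains a maximum over $(x_1,x_n)$, it does so at one of the listed points.
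\end{proof}

\subsection{Apex in the interior}\label{sec:interior}

Two entries of $S$ are \emph{linked} if every entry strictly between them has a larger label than both. The next lemma is illustrated in Figure~\ref{fig:between}.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[xscale=1,yscale=.75]
  \fill[black!5] (0,0)--(.9,2.2)--(2,1)--(2.6,3.4)--(3.5,2.5)--(3.9,5.8)--(4.6,4.6)--(5.3,6.2)--(6.1,5.6)--(6.5,2.5)--(7.4,3.4)--(8,1)--(9.1,2.2)--(10,0)--cycle;
  \fill[blue!15] (1,0)--(9,0)--(5,4)--cycle;
  \draw[thick] (0,0)--(.9,2.2)--(2,1)--(2.6,3.4)--(3.5,2.5)--(3.9,5.8)--(4.6,4.6)--(5.3,6.2)--(6.1,5.6)--(6.5,2.5)--(7.4,3.4)--(8,1)--(9.1,2.2)--(10,0)--cycle;
  \draw[blue] (1,0)--(6.157,5.157) node[right] {$\ell$};
  \draw[blue] (9,0)--(3.824,5.176) node[left] {$r$};
  \draw[red,dashed] (2.19,0)--(5.399,6.126) node[above right] {$s$};
  \draw[dotted] (0,2)--(10,2) node[right] {$h/2$};
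  \foreach \P in {(2,1),(3.5,2.5),(8,1),(6.5,2.5),(4.6,4.6)}
    \node[circle,fill,inner sep=1.3pt] at \P {};
  \node[below] at (2.1,1) {$p$};
  \node[right] at (3.55,2.4) {$q$};
  \node[below] at (7.9,1) {$p'$};
  \node[left] at (6.45,2.4) {$q'$};
\end{tikzpicture}
\caption{The labels of $\ell$ and $r$ are $y(p)$ and $y(p')$, both below $h/2$. The entry $s$ ends between the ends of $r$ and $\ell$, and its label is $y(q)\ge h/2$.}
\label{fig:between}
\end{figure}

\begin{lemma}\label{lem:between}
An optimal triangle whose apex is not on the boundary of $P$ equals $\Delta(\ell,r)$ for two linked entries $\ell\in L$ and $r\in R$, where $r$ precedes $\ell$ in $S$.
\end{lemma}
\begin{proof}
Let the triangle be $\Delta(\ell,r)$, with apex $(\xi,h)$, and let $pq$ and $p'q'$ be the edges given by Lemma~\ref{lem:half}. Since $h<f(\xi)$, neither $q$ nor $q'$ is $z(\xi)$. By Lemma~\ref{lem:scan}(c) and its mirror image, we may regard $\ell$ and $r$ as entries of $L$ and $R$. Their labels $y(p)$ and $y(p')$ are less than $h/2$. Also $h<f(\xi)$ gives $e(r)<\xi<e(\ell)$, so $r$ precedes $\ell$ in $S$.

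The vertex $q$ lies on $\ell$ to the left of the apex, so it is strictly below $r$. Hence $e(r)>x(q)$. An entry of $L$ lying between $r$ and $\ell$ in $S$ thus precedes $\ell$ and has its end to the right of $q$. By Lemma~\ref{lem:scan}(c), its label is at least $y(q)\ge h/2$. Symmetrically, an entry of $R$ between $r$ and $\ell$ has label at least $y(q')\ge h/2$.
\end{proof}

\begin{lemma}\label{lem:stack}
In $O(n)$ time we can report a set of pairs of entries of $S$ that includes all linked pairs.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_m$ be the labels along $S$, where $m=2n-4$. Start with an empty stack. For $j=1,\dots,m$, repeat the following while the stack is non-empty: report $(i,j)$, where $i$ is the top index; if $a_i>a_j$, pop $i$, and otherwise stop repeating. Then push $j$. For each $j$, every report except possibly the last is followed by a pop, so there are at most $2m$ reports.

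Suppose that $i<j$ are linked. The indices strictly between them have labels greater than $a_i$, so none of them pops $i$. Their labels are also greater than $a_j$, so $j$ pops all of them that remain on the stack. It then reports $(i,j)$.
\end{proof}

\subsection{Putting things together}

\begin{theorem}
Given a terrain with $n$ vertices, a largest-area triangle contained in it can be computed deterministically in $O(n)$ time.
\end{theorem}
\begin{proof}
Run the two scans and build $S$. Collect the triangles of Lemma~\ref{lem:boundary}. Add $\Delta(\ell,r)$ for each pair reported in Lemma~\ref{lem:stack} whose earlier entry is some $r\in R$ and whose later entry is some $\ell\in L$. Since $S$ is sorted by end, these triangles lie in $P$ by~\eqref{eq:inside}. Return the largest triangle collected. All of this takes $O(n)$ time.

By Lemmas~\ref{lem:boundary} and~\ref{lem:between}, the collection contains an optimal triangle. By Lemma~\ref{lem:grounded}, this triangle has the largest area among all triangles in $P$.
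\end{proof}

\section{Conclusions}

The half-height condition leaves only linearly many candidates for a largest-area triangle in a terrain, and the resulting algorithm matches the $\Omega(n)$ lower bound noted in~\cite{CDDM}. The condition is specific to area, so the argument does not settle the largest-perimeter problem studied in~\cite{Keikha}. One may also ask whether a similar pruning speeds up the $O(n^2\log n)$-time algorithm for quadrilaterals~\cite{GA}.

\begin{thebibliography}{99}

\bibitem{SMAWK}
A.~Aggarwal, M.~M. Klawe, S.~Moran, P.~Shor, and R.~Wilber.
Geometric applications of a matrix-searching algorithm.
\emph{Algorithmica}, 2:195--208, 1987.

\bibitem{Andrew}
A.~M. Andrew.
Another efficient algorithm for convex hulls in two dimensions.
\emph{Inform. Process. Lett.}, 9(5):216--219, 1979.

\bibitem{BSV}
O.~Berkman, B.~Schieber, and U.~Vishkin.
Optimal doubly logarithmic parallel algorithms based on finding all nearest smaller values.
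\emph{J. Algorithms}, 14(3):344--370, 1993.

\bibitem{CDDM}
S.~Cabello, A.~K. Das, S.~Das, and J.~Mukherjee.
Finding a largest-area triangle in a terrain in near-linear time.
\emph{Comput. Geom.}, article 102171, 2025. Preliminary version in WADS 2021; arXiv:2104.11420.

\bibitem{CCG}
S.~Campi, A.~Colesanti, and P.~Gronchi.
Shaking compact sets.
\emph{Beitr\"age Algebra Geom.}, 42(1):123--136, 2001.

\bibitem{ChangYap}
J.~S. Chang and C.~K. Yap.
A polynomial solution for the potato-peeling problem.
\emph{Discrete Comput. Geom.}, 1:155--182, 1986.

\bibitem{CEGS}
B.~Chazelle, H.~Edelsbrunner, L.~J. Guibas, and M.~Sharir.
Algorithms for bichromatic line-segment problems and polyhedral terrains.
\emph{Algorithmica}, 11:116--132, 1994.

\bibitem{DDM}
A.~K. Das, S.~Das, and J.~Mukherjee.
Largest triangle inside a terrain.
\emph{Theoret. Comput. Sci.}, 858:90--99, 2021.

\bibitem{GA}
N.~Ghosh and A.~Acharyya.
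Largest-area convex quadrilateral in a 1.5D terrain.
arXiv:2511.13209.

\bibitem{Graham}
R.~L. Graham.
An efficient algorithm for determining the convex hull of a finite planar set.
\emph{Inform. Process. Lett.}, 1(4):132--133, 1972.

\bibitem{GHLST}
L.~Guibas, J.~Hershberger, D.~Leven, M.~Sharir, and R.~E. Tarjan.
Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons.
\emph{Algorithmica}, 2:209--233, 1987.

\bibitem{Keikha}
V.~Keikha.
Large $k$-gons in a 1.5D terrain.
arXiv:2206.02396.

\bibitem{MS}
E.~A. Melissaratos and D.~L. Souvaine.
Shortest paths help solve geometric optimization problems in planar regions.
\emph{SIAM J. Comput.}, 21(4):601--638, 1992.

\end{thebibliography}

\end{document}
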